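\documentclass[11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sh}{\mathcal{S}h}
\newcommand{\Rep}{\mathcal{R}ep}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\ssm}{\smallsetminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

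\title{Quivers, sheaves, and Legendrian $(2,m)$ torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chantraine, Ng, and Sivek proved that for a Legendrian $(2,m)$ torus link,
the category of $n$-dimensional representations of the Chekanov--Eliashberg
algebra and the category of sheaves of microlocal rank $n$ are equivalent
after passing to cohomology. We give a short proof, which identifies both
sides with the same representations of a quiver with two vertices. It
produces an explicit functor at the chain level, and so it also gives an
$A_\infty$ equivalence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Two categories of quite different origin can be attached to a Legendrian link
$\Lambda\subset\R^3$, a field $\kk$, and an integer $n\geq1$. The
\emph{representation category} $\Rep_n(\Lambda,\kk)$ of \cite{CDGG,CNS} is an
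$A_\infty$ category built from holomorphic disks; its objects are the
$n$-dimensional representations of the Chekanov--Eliashberg differential
graded algebra (DGA). The dg category $\Sh_n(\Lambda,\kk)$ of Shende,
Treumann, and Zaslow \cite{STZ} consists of constructible sheaves on the plane
with microsupport in $\Lambda$ and microlocal rank $n$.

For $n=1$ the two are equivalent by \cite{NRSSZ}. Chantraine, Ng, and Sivek
conjectured the same for all $n$, and proved it on the level of cohomology
for $(2,m)$ torus links \cite[Theorem~1.3]{CNS}. The purpose of this paper is
to give a simpler proof of their theorem, in the following form.

\begin{thm}\label{thm:main}
Let $\kk$ be a field and $m,n\geq1$. Let $\Lambda_m$ be the rainbow closure of
the $2$-braid $\sigma_1^m$ (Figure~\ref{fig:front}), with Maslov potential $0$
on the two lower strands and $1$ on the two upper strands. There is an
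$A_\infty$ equivalence
\[ \Rep_n(\Lambda_m,\kk)\xrightarrow{\ \sim\ }\Sh_n(\Lambda_m,\kk). \]
In particular, $H^*\Rep_n(\Lambda_m,\kk)$ and $H^*\Sh_n(\Lambda_m,\kk)$ are
equivalent.
\end{thm}

The last sentence is the theorem of \cite{CNS}. The chain-level statement is
raised in \cite[Remark~1.4]{CNS}, and it needs no additional argument here.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (-2,1) to[out=0,in=180] (0,0) to[out=0,in=180] (2,1)
  to[out=0,in=180] (4,0) to[out=0,in=180] (6,1);
\draw[thick] (0,1) to[out=0,in=180] (2,0) to[out=0,in=180] (4,1)
  to[out=0,in=180] (6,0) to[out=0,in=180] (8,1);
\draw[thick] (0,1) to[out=0,in=180] (3,2.1) to[out=0,in=180] (6,1);
\draw[thick] (-2,1) to[out=0,in=180] (3,3) to[out=0,in=180] (8,1);
\draw[dashed] (-2,1) -- (0,1);
\draw[dashed] (6,1) -- (8,1);
\node at (0,0.5) {$Z_0$};
\node at (2,0.5) {$Z_1$};
\node at (4,0.5) {$Z_2$};
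\node at (6,0.5) {$Z_3$};
\node at (3,1.5) {$Z_\rw$};
\node at (3,2.55) {$Z_\rv$};
\end{tikzpicture}
\caption{The front of $\Lambda_3$. The dashed seams and the pieces $Z_p$ are
introduced in Section~\ref{ssec:star}.}
\label{fig:front}
\end{figure}

\subsection{Motivation and earlier work}

The proof in \cite{CNS} computes both cohomology categories and compares the
answers. Most of the work is on the sheaf side. There, extensions are
classified and composed using block matrices. The vanishing of $\Ext^{\geq2}$
is proved, for all rainbow closures, by a \v{C}ech computation on a hexagonal
tiling, a local study of $R\mathcal{H}om$, and a spectral sequence.

We replace all of this with one observation. If two seams are added to the
front as in Figure~\ref{fig:front}, then the pieces $Z_p$ are indexed by a
star-shaped poset $S$, and the union of the pieces in any interval of $S$ is
contractible. Hence $\Ext$ groups of sheaves, together with their products,
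are those of representations of a star-shaped quiver. The relevant
representations come from a quiver $\Gamma$ with two vertices and $m$ arrows,
and the same quiver can be read off from the DGA.

Several ingredients are borrowed. The star-shaped diagram, the recursion
\eqref{eq:phi}, the matrix product in Lemma~\ref{lem:objects}, and the
cancellation of generators in Proposition~\ref{prop:T} all appear in
\cite[\S\S3, 5.1]{CNS}; we prove what we need about them below. Indexing a
sheaf by the regions of a front is the idea behind the legible objects of
\cite{STZ}. Lemma~\ref{lem:poset} is a contractibility criterion of a familiar
kind, in the spirit of McCord \cite{McCord}; compare the block stratifications
of Favero and Huang \cite{FH}. Continuants and two-vertex quivers occur
together in \cite{Boalch,FF}.

In later work, Rodr\'iguez-L\'opez \cite{RL} computed $H^*\Sh_1$ for all
rainbow closures, relying on the vanishing theorem of \cite{CNS}. Casals and
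Simons \cite{CS} used hereditary algebras to show that the DGA of a rainbow
closure has no higher homology. Much more general comparisons between sheaves
and Floer theory, by way of partially wrapped categories, are given in
\cite[\S6.4]{GPS} and \cite{Liu}. None of these results is used here.

\begin{rem}\label{rem:inputs}
The construction of $\Rep_n$ involves a choice of diagram and base points.
The notation $\Rep_n(\Lambda_m,\kk)$ refers to the resulting Legendrian
isotopy invariant, which is defined up to $A_\infty$ equivalence
(\cite[\S2.2]{CNS}, following \cite[Theorem~4.20]{NRSSZ}). As in \cite{CNS}, we
use a plat diagram for $\Rep_n$ and the rainbow front for $\Sh_n$. Beyond the
definitions and textbook facts about sheaves and quivers, our inputs are the
standard disk count \eqref{eq:dga} and the local description of microsupport
in Theorem~\ref{thm:stz}.
\end{rem}

\subsection{Organization}

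Section~\ref{sec:rep} maps the representation category to complexes of
representations of $\Gamma$. Section~\ref{sec:sh} recalls the sheaf category
and proves the lemma on posets. Section~\ref{sec:torus} uses that lemma to
describe $\Sh_n(\Lambda_m,\kk)$ in terms of $S$ and then of $\Gamma$. The
functors are composed in Section~\ref{sec:equiv}.

\section{The representation category of Legendrian
\texorpdfstring{$(2,m)$}{(2,m)} torus links}\label{sec:rep}

\subsection{The representation category}

We recall the definition from \cite{CDGG,CNS}, in the combinatorial form
supplied by \cite[Proposition~4.14]{NRSSZ}. The DGA $(\A,\partial)$ of a link
$\Lambda$ is generated by the Reeb chords and by invertible elements $t_\ell$,
one for each base point. The base points cut $\Lambda$ into arcs, the $\ell$th
of which starts at the $\ell$th base point. Let $r(c)$ and $s(c)$ number the
arcs containing the upper and lower ends of a chord $c$, and let $r(t_\ell)$
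number the arc ending at the $\ell$th base point.

The generators of the DGA of $k+1$ parallel copies of $\Lambda$ form square
matrices of size $k+1$. There is a matrix $C=(c^{ij})$ for each chord $c$. For
each base point there are a diagonal matrix $\Delta_\ell$ with entries
$t_\ell^i$, an upper unitriangular matrix $X_\ell=(x_\ell^{ij})$, and a strictly
upper triangular matrix $Y_\ell=(y_\ell^{ij})$. The differential is
\begin{equation}\label{eq:copy}
\begin{gathered}
\partial C=\Phi(\partial c)+Y_{r(c)}C-(-1)^{|c|}CY_{s(c)},\\
\partial X_\ell=\Delta_\ell^{-1}Y_{r(t_\ell)}\Delta_\ell X_\ell-X_\ell Y_\ell,
\qquad \partial Y_\ell=Y_\ell^2,
\end{gathered}
\end{equation}
where $\Phi$ is the algebra map with $\Phi(c)=C$ and
$\Phi(t_\ell)=\Delta_\ell X_\ell$.

An object of $\Rep_n(\Lambda,\kk)$ is a graded algebra map
$\rho:\A\to\Mat_n(\kk)$ with $\rho\partial=0$, the target being in degree $0$.
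The space $\Hom(\rho,\rho')$ is the free $\Mat_n(\kk)$-module on symbols
$c^\vee,x_\ell^\vee,y_\ell^\vee$ of degrees $|c|+1,1,0$. To compute $\mu_k$ for
objects $\rho_1,\dots,\rho_{k+1}$, let $z$ be one of the letters
$c,x_\ell,y_\ell$, and substitute $\rho_i(c)$ for $c^{ii}$ and $\rho_i(t_\ell)$
for $t^i_\ell$ in $\partial z^{1,k+1}$. A resulting term
\[ \gamma_0\,z_1^{12}\,\gamma_1\,z_2^{23}\cdots z_k^{k,k+1}\,\gamma_k,
\qquad \gamma_i\in\Mat_n(\kk), \]
contributes $\pm\gamma_0v_1\gamma_1v_2\cdots v_k\gamma_k\,z^\vee$ to
$\mu_k(v_kz_k^\vee,\dots,v_1z_1^\vee)$, and terms of any other shape are
discarded. The sign is $+$ for $k=1$ and
$(-1)^{1+|z_1^\vee|+|z_1^\vee||z_2^\vee|}$ for $k=2$. The signs for $k\geq3$
will not matter. The unit is $-\sum_\ell y_\ell^\vee$.

\subsection{Objects}

The plat diagram of $\Lambda_m$ \cite[Figure~2]{CNS} has a row of crossings
$a_1,\dots,a_m$ of degree $0$. It also has crossings $b_1,b_2$ of degree $1$,
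which close off two loops at the right, and each loop carries a base point. We
index the base points by $\Z/2$, so that
\[ r(a_j)=j,\qquad s(a_j)=j-1\pmod 2. \]
Define the continuants $P_j,Q_j$ by $P_{-1}=Q_{-1}=0$, $P_0=Q_0=1$, and
\[ P_j=P_{j-1}a_j+P_{j-2},\qquad Q_j=-a_jQ_{j-1}+Q_{j-2}. \]
Thus $P_m$ is the sum of the words obtained from $a_1\cdots a_m$ by deleting
disjoint adjacent pairs, and $(-1)^mQ_m$ is the sum of the same words read
backwards. Apart from the two loops, these words enumerate the disks in the
diagram, since the boundary of a disk running along the row either turns at a
crossing or passes straight through two consecutive crossings. This gives the
well-known differential (see \cite[\S8.1]{EHK}; our signs and base points are
those of \cite[\S3]{CNS}):
\begin{equation}\label{eq:dga}
\partial a_j=0,\qquad \partial b_1=t_1^{-1}+P_m,\qquad \partial b_2=t_2+Q_m.
\end{equation}

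\begin{lemma}\label{lem:objects}
Setting $A_j=\rho(a_j)$ identifies the objects $\rho$ of
$\Rep_n(\Lambda_m,\kk)$ with the tuples $A=(A_1,\dots,A_m)$ of $n\times n$
matrices for which $Q_m(A)$ is invertible.
\end{lemma}

\begin{proof}
By \eqref{eq:dga}, a tuple extends to a representation exactly when $P_m(A)$
and $Q_m(A)$ are both invertible, and the extension is unique. The two
recursions give
\[
B:=\begin{pmatrix}A_1&1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}A_m&1\\1&0\end{pmatrix}
=\begin{pmatrix}P_m(A)&*\\ *&*\end{pmatrix},
\qquad
B^{-1}=\begin{pmatrix}*&*\\ *&Q_m(A)\end{pmatrix}.
\]
So each of $P_m(A)$ and $Q_m(A)$ is singular if and only if
$B(\kk^n\oplus0)\cap(0\oplus\kk^n)\neq0$.
\end{proof}

\subsection{Morphisms}

Let $\Gamma$ be the quiver with vertex set $\Z/2$ and arrows $a_j:j\to j-1$
for $1\leq j\leq m$. A representation $E$ consists of vector spaces $E_0,E_1$
and maps $\alpha_j:E_j\to E_{j-1}$. Subscripts that refer to vertices are
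always read modulo $2$. We write $\Mod\Gamma$ for the category of all
representations, of any dimension, and $\Ch$ for the dg category of bounded
complexes.

Let $\cD$ be the dg category whose objects are the representations of
$\Gamma$, with morphism complexes in degrees $0$ and $1$ given by
\[
\cD(E,E')=\Big(\bigoplus_{i\in\Z/2}\Hom(E_i,E'_i)\xrightarrow{\ d\ }
\bigoplus_{j=1}^m\Hom(E_j,E'_{j-1})\Big),
\qquad (du)_j=\alpha'_ju_j-u_{j-1}\alpha_j.
\]
For $u,u'$ of degree $0$ and $w,w'$ of degree $1$, composition is given by
$(u'u)_i=u'_iu_i$, $(w'u)_j=w'_ju_j$, and $(u'w)_j=u'_{j-1}w_j$.

We let matrices act on the right of row vectors. An object $\rho$ of
$\Rep_n(\Lambda_m,\kk)$ then gives a representation $T(\rho)$ with
$E_0=E_1=\kk^n$ and $\alpha_j(e)=eA_j$. On morphisms we set
\[
T\Big(\sum_iu_iy_i^\vee+\sum_jw_ja_j^\vee
+(\text{terms in }x_1^\vee,x_2^\vee,b_1^\vee,b_2^\vee)\Big)=-(u,w).
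\]

\begin{prop}\label{prop:T}
$T:\Rep_n(\Lambda_m,\kk)\to\cD$ is a strict $A_\infty$ functor, and it is a
quasi-isomorphism on every morphism complex.
\end{prop}

\begin{proof}
Since $\partial a_j=0$, the formulas \eqref{eq:copy} read
$\partial Y_i=Y_i^2$ and $\partial C=Y_jC-CY_{j-1}$ for $C=(a_j^{pq})$. These are
quadratic and involve only the letters $y$ and $a$. So $\mu_k$ has no $y^\vee$
or $a^\vee$ component for $k\geq3$. If $f\in\Hom(\rho,\rho')$ and
$f'\in\Hom(\rho',\rho'')$ have coefficients $u_i,w_j$ and $u'_i,w'_j$, then
modulo the $x^\vee$ and $b^\vee$ terms,
\begin{align*}
\mu_1(f)&=\sum_j(u_jA'_j-A_ju_{j-1})\,a_j^\vee,\\
\mu_2(f',f)&=-\sum_iu_iu'_i\,y_i^\vee-\sum_j(u_jw'_j+w_ju'_{j-1})\,a_j^\vee.
\end{align*}
Acting on row vectors reverses the order of products, so these formulas say
that $T\mu_1(f)=dT(f)$ and $T\mu_2(f',f)=T(f')T(f)$. The unit goes to the
identity.

On each morphism complex $T$ is surjective, with kernel spanned by the
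$x_i^\vee$ in degree $1$ and the $b_i^\vee$ in degree $2$. By \eqref{eq:copy}
and \eqref{eq:dga}, the only terms of $\partial b_1^{12}$ and $\partial b_2^{12}$
containing an $x$ are $-x_1^{12}(t_1^2)^{-1}$ and $t_2^1x_2^{12}$ respectively.
Hence
\[ \mu_1(v_1x_1^\vee+v_2x_2^\vee)
=-v_1\rho'(t_1)^{-1}b_1^\vee+\rho(t_2)v_2\,b_2^\vee, \]
and the kernel is acyclic.
\end{proof}

Let $\Pi_i$ be the projective representation spanned by the paths starting at
$i$, so that $\Hom(\Pi_i,E)=E_i$. Every $E$ has the standard projective
resolution \cite[\S1]{CB}
\[
R(E)=\Big(\bigoplus_{j=1}^m\Pi_{j-1}\otimes E_j\xrightarrow{\ \delta\ }
\bigoplus_{i\in\Z/2}\Pi_i\otimes E_i\Big),
\qquad \delta(p\otimes e)=p\otimes\alpha_je-pa_j\otimes e,
\]
placed in degrees $-1$ and $0$. There is such a resolution for any finite
quiver, so $\Ext^{\geq2}$ vanishes between representations of a quiver. For
$u$ and $w$ in $\cD(E,E')$ of degrees $0$ and $1$, let $R(u)$ be $1\otimes u$ on
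both terms, and let $R(w)$ be the map of degree $1$ with components
$1\otimes w_j:\Pi_{j-1}\otimes E_j\to\Pi_{j-1}\otimes E'_{j-1}$.

\begin{lemma}\label{lem:R}
$R:\cD\to\Ch(\Mod\Gamma)$ is a dg functor, and it induces isomorphisms
$H^i\cD(E,E')\cong\Ext^i_\Gamma(E,E')$ for all $i$.
\end{lemma}

\begin{proof}
By definition $R$ respects composition, and
$\delta'R(u)-R(u)\delta=R(du)$ because the two terms $pa_j\otimes u_je$ cancel.
Since $\Hom(\Pi_i\otimes U,E')=\Hom(U,E'_i)$ for any vector space $U$, the
composite
\[ \cD(E,E')\to\Hom^\bullet(R(E),R(E'))\to\Hom^\bullet(R(E),E') \]
is an isomorphism of complexes. The second map is a quasi-isomorphism because
$R(E)$ is a bounded complex of projectives, and its target computes $\Ext$.
\end{proof}

\section{The category \texorpdfstring{$\Sh(\Lambda,\kk)$}{Sh(Lambda,k)}}
\label{sec:sh}

\subsection{Microsupport and microlocal rank}

Let $\Sh(\R^2,\kk)$ be the dg category of complexes of sheaves of
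$\kk$-vector spaces on the $xz$-plane with constructible cohomology, modulo
acyclic complexes \cite{Drinfeld}. The cohomology of its morphism complexes is
$\Ext^*(\cF,\cG)$.

A generic front divides the plane into regions, arcs, cusps, and crossings.
The full subcategory $\Sh(\Lambda,\kk)$ consists of the complexes that are
constructible for this stratification, have microsupport in $\Lambda$, and are
acyclic on the unbounded region. If $\cF$ is constructible for the
stratification, then its stalk at a point $p$ is computed on a small disk about
$p$. So there is a \emph{generization map} from $\cF_p$ to the stalk at each
nearby point. In these terms the microsupport condition is the following.

\begin{thm}[{\cite[Theorem~3.12]{STZ}}]\label{thm:stz}
A complex $\cF$ that is constructible for the front of $\Lambda$ has
microsupport in $\Lambda$ if and only if:
\begin{enumerate}
\item[(a)] for each point $p$ of the front, the generization map from $\cF_p$
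to the stalk at a point just below $p$ is a quasi-isomorphism;
\item[(b)] for each crossing $p$, with upper arcs $nw,ne$ and upper region $N$,
the total complex of $\cF_p\to\cF_{nw}\oplus\cF_{ne}\to\cF_N$ is acyclic.
\end{enumerate}
\end{thm}

By the two-out-of-three property, (a) implies that the maps from a cusp to its
lower arc, and from a crossing to its two lower arcs, are quasi-isomorphisms
too.

An object has \emph{microlocal rank} $n$ if, for each arc $a$ with Maslov
potential $\mu(a)$, the cone of the generization map from $a$ to the region
above it is quasi-isomorphic to $\kk^n[\mu(a)]$. These objects form the full
subcategory $\Sh_n(\Lambda,\kk)$.

\subsection{Sheaves pulled back from a poset}

Give a finite poset $S$ the topology whose open sets are the upward closed
subsets. A sheaf $M$ on $S$ is then a functor from $S$ to vector spaces. If
$\pi:Z\to S$ is continuous, then $\pi^*$ is exact, the stalk of $\pi^*M$ at $z$
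is $M_{\pi(z)}$, and the generization maps of $\pi^*M$ are the maps of $M$. We
write $\kk_U$ for the constant sheaf on a locally closed set $U$, extended by
zero.

\begin{lemma}\label{lem:poset}
Suppose that for all $p\leq q$ in $S$, the set $\pi^{-1}[p,q]$ is homeomorphic
to a nonempty convex subset of a Euclidean space. Then for all
finite-dimensional $M,N$ and all $i$, the map
\[ \pi^*:\Ext^i_S(M,N)\to\Ext^i_Z(\pi^*M,\pi^*N) \]
is an isomorphism.
\end{lemma}

\begin{proof}
The sheaf $M$ has a finite resolution by finite sums of the projectives
$\kk_{\geq p}$, and $N$ has one by finite sums of the injectives $\kk_{\leq q}$.
By the five lemma we may therefore assume $M=\kk_{\geq p}$ and $N=\kk_{\leq q}$.
Then $\Ext^*_S(M,N)=N_p$, which is $\kk$ in degree $0$ if $p\leq q$ and is zero
otherwise. On the other side, $\pi^*M=\kk_U$ and $\pi^*N=\kk_C$, where
$U=\pi^{-1}(S_{\geq p})$ is open and $C=\pi^{-1}(S_{\leq q})$ is closed. Thus
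\[ \Ext^*_Z(\kk_U,\kk_C)=H^*(U;\kk_C)=H^*(U\cap C;\kk). \]
The set $U\cap C$ is $\pi^{-1}[p,q]$ if $p\leq q$ and is empty otherwise, so we
get the same answer. Finally, $\pi$ is surjective, so a nonzero map $M\to N$ has
nonzero pullback.
\end{proof}

\section{The sheaf category for \texorpdfstring{$\Lambda_m$}{Lambda m}}
\label{sec:torus}

\subsection{The star-shaped quiver}\label{ssec:star}

Let $\xi_0<\xi_1<\dots<\xi_{m+1}$ be the $x$-coordinates of the outer left
cusp, the $m$ crossings, and the outer right cusp. Put
$I=(\xi_0,\xi_{m+1})$ and $I_j=(\xi_j,\xi_{j+1})$ for $0\leq j\leq m$. Let $J$ be
the open interval between the $x$-coordinates of the two inner cusps; it meets
every $I_j$.

Join each inner cusp to the neighboring outer cusp by a \emph{seam}, a graph
running strictly between the two outer strands, as in Figure~\ref{fig:front}.
The front and the seams together form the graphs of four continuous functions
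$f_1\leq f_2\leq f_3\leq f_4$ on $\overline I$, where $f_2=f_3$ along the seams.
We have
\[ \{f_1<f_2\}=I_0\cup\dots\cup I_m,\qquad \{f_2<f_3\}=J,\qquad
\{f_3<f_4\}=I. \]
The locally closed set $Z=\{(x,z):f_1(x)<z\leq f_4(x)\}$ is partitioned into
the pieces
\[ Z_j=\{x\in I_j,\ f_1<z\leq f_2\},\qquad Z_\rw=\{f_2<z\leq f_3\},\qquad
Z_\rv=\{f_3<z\leq f_4\}. \]
Let $S=\{0,\dots,m,\rw,\rv\}$, ordered only by $j<\rw<\rv$ for each $j$, and let
$\pi:Z\to S$ send $Z_p$ to $p$. A sheaf on $S$ is a representation of a
star-shaped quiver with no relations:
\[ M=\big(L_j\xrightarrow{\ \phi_j\ }W\xrightarrow{\ \psi\ }V\big)_{0\leq j\leq m}. \]
Let $F(M)$ be the sheaf on $\R^2$ obtained by extending $\pi^*M$ by zero.

\begin{prop}\label{prop:F}
The map $\pi$ is continuous, the functor $F$ is exact, and
$F:\Ext^i_S(M,N)\to\Ext^i(F(M),F(N))$ is an isomorphism for all $i$ and all
finite-dimensional $M,N$.
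\end{prop}

\begin{proof}
Let $g_j$ equal $f_1$ on $I_j$ and $f_2$ elsewhere. It is continuous because
$f_1=f_2$ at the ends of $I_j$. Put $h_j=f_2$, $(g_\rw,h_\rw)=(f_2,f_3)$, and
$(g_\rv,h_\rv)=(f_3,f_4)$. For all $p\leq q$ we then have
\[ \pi^{-1}[p,q]=\{(x,z):g_p(x)<z\leq h_q(x)\}. \]
Taking $q=\rv$ shows that $\pi^{-1}(S_{\geq p})$ is open in $Z$, so $\pi$ is
continuous. The set $\{g_p<h_q\}$ is one of the open intervals $I_j$, $J$,
$I_j\cup J$, $I$. Hence $\pi^{-1}[p,q]$ is homeomorphic to $\R\times(0,1]$, and
Lemma~\ref{lem:poset} applies. Extension by zero from a locally closed subset is
exact and is fully faithful on derived categories, since this holds for both
open and closed subsets \cite[Chapter~II]{KS}.
\end{proof}

\subsection{Objects in \texorpdfstring{$\Sh_n(\Lambda_m,\kk)$}{Sh n}}

\begin{dfn}
A representation $M$ of $S$ is \emph{transverse} if $\psi\phi_0:L_0\to V$ and
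the maps $(\phi_{j-1},\phi_j):L_{j-1}\oplus L_j\to W$, $1\leq j\leq m$, are
isomorphisms.
\end{dfn}

\begin{prop}\label{prop:objects}
Up to quasi-isomorphism, the objects of $\Sh_n(\Lambda_m,\kk)$ are the sheaves
$F(M)$ such that $M$ is transverse, $\psi\phi_m$ is invertible, and
$\dim L_j=n$ for all $j$.
\end{prop}

\begin{proof}
We first decide when $F(M)$ lies in $\Sh_n(\Lambda_m,\kk)$, for $M$
finite-dimensional. Count $\R^2\ssm Z$ as one more piece. Every stratum of the
front lies in a single piece, except for the region containing the seams. The
generization maps upward from the two seams are $\psi\phi_0$ and $\psi\phi_m$. So
$F(M)$ is constructible for the front exactly when these two maps are
invertible. Condition (a) of Theorem~\ref{thm:stz} is automatic, because each
point of the front lies in the same piece as the points just below it.
Condition (b) at the $j$th crossing says that $(\phi_{j-1},\phi_j)$ is
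invertible.

Suppose these conditions hold. The upward maps at arcs of potential $0$ are the
injections $0\to L_j$ and $\phi_j$, and those at arcs of potential $1$ are the
surjections $\psi$ and $V\to0$. The cokernels of the former and the kernels of
the latter all have dimension $n$ exactly when every $L_j$ does.

It remains to show that each object $\cF$ of $\Sh_n(\Lambda_m,\kk)$ has the form
$F(M)$. By (a), $\cF$ is acyclic outside $Z$. The rank condition at the arc
below $Z_j$ then shows that the stalk in the interior of $Z_j$ is $\kk^n$, in
degree $0$. By (a) and (b), the stalk in the interior of $Z_\rw$ is $\kk^{2n}$,
in degree $0$. Every bounded region contains one of these interiors. So by (a),
all stalks are finite-dimensional and lie in degree $0$, and we may take $\cF$
to be a sheaf.

Near a point of the front that lies in $Z_p$, the piece $Z_p$ meets only the
stratum of that point, the region just below it, and, at a cusp, the lower arc.
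By (a), the restriction of $\cF$ to $Z_p$ is therefore locally constant. It is
constant because $Z_p\cong\R\times(0,1]$. The open subsets
$Z_\rv\subset Z_\rv\cup Z_\rw\subset Z$ of $Z$ now give a filtration of $\cF$
whose graded pieces are finite sums of the sheaves
$\kk_{Z_p}=F(\kk_{\{p\}})$. By Proposition~\ref{prop:F} with $i=1$, an extension
of $F(M')$ by $F(M'')$ comes from an extension of $M'$ by $M''$. Hence
$\cF\cong F(M)$ for some finite-dimensional $M$.
\end{proof}

\subsection{Transverse representations}

Given a representation $E$ of $\Gamma$, define a representation $G(E)$ of $S$
by
\[ L_j=E_j,\qquad W=E_1\oplus E_0,\qquad V=E_0. \]
Here $\psi$ is the projection, $\phi_{-1}:E_1\to W$ and $\phi_0:E_0\to W$ are the
inclusions, and
\begin{equation}\label{eq:phi}
\phi_j=\phi_{j-1}\alpha_j+\phi_{j-2},\qquad 1\leq j\leq m.
\end{equation}
The map $\phi_{-1}$ serves only to start the recursion. This defines an exact
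functor $G:\Mod\Gamma\to\Mod S$.

\begin{prop}\label{prop:G}
The functor $G$ is an equivalence onto the full subcategory of transverse
representations, and $G:\Ext^i_\Gamma(E,E')\to\Ext^i_S(G(E),G(E'))$ is an
isomorphism for all $i$.
\end{prop}

\begin{proof}
By \eqref{eq:phi}, the pair $(\phi_{j-1},\phi_j)$ is obtained from
$(\phi_{j-2},\phi_{j-1})$ by an invertible column operation and a swap. Since
$(\phi_{-1},\phi_0)$ and $\psi\phi_0$ are identity maps, $G(E)$ is transverse.

Conversely, let $M$ be transverse. Put $L_{-1}=\ker\psi$, with inclusion
$\phi_{-1}$; then $(\phi_{-1},\phi_0)$ is an isomorphism as well. For
$1\leq j\leq m$ we can therefore write, uniquely,
\[ \phi_j=\phi_{j-1}\alpha_j+\phi_{j-2}\theta_j,\qquad
\alpha_j:L_j\to L_{j-1},\quad \theta_j:L_j\to L_{j-2}. \]
Both $\phi_j$ and $\phi_{j-2}$ induce isomorphisms onto $W/\phi_{j-1}(L_{j-1})$,
so $\theta_j$ is invertible. Use the $\theta_j$ to identify each $L_j$ with
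$E_0:=L_0$ or $E_1:=L_{-1}$, according to parity. Use $(\phi_{-1},\phi_0)$ to
identify $W$ with $E_1\oplus E_0$, and $\psi\phi_0$ to identify $V$ with $E_0$.
Then the $\alpha_j$ define a representation $E$ of $\Gamma$ with $M\cong G(E)$.
This construction is natural in $M$, and it returns $E$ when applied to $G(E)$.
So it is a quasi-inverse to $G$.

In particular $G$ is bijective on $\Ext^0$. Transverse representations are
closed under extensions by the five lemma, so $G$ is bijective on $\Ext^1$. The
higher $\Ext$ groups vanish on both sides, since both are categories of quiver
representations.
\end{proof}

\section{Construction of the equivalence}\label{sec:equiv}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the exact functors $G$ and $F$ to complexes term by term. Then $FGRT$
sends an object $\rho$ to a two-term complex of sheaves quasi-isomorphic to
$FG(E)$, where $E=T(\rho)$. This complex has constructible cohomology. So
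Proposition~\ref{prop:T} and Lemma~\ref{lem:R} give a strict $A_\infty$ functor
\[ FGRT:\Rep_n(\Lambda_m,\kk)\to\Sh(\R^2,\kk). \]
On the cohomology of morphism complexes it induces the composite
\begin{multline*}
H^i\Hom(\rho,\rho')\xrightarrow{\ T\ }H^i\cD(E,E')
\xrightarrow{\ R\ }\Ext^i_\Gamma(E,E')\\
\xrightarrow{\ G\ }\Ext^i_S(G(E),G(E'))
\xrightarrow{\ F\ }\Ext^i(FG(E),FG(E')).
\end{multline*}
The four arrows are isomorphisms by Proposition~\ref{prop:T},
Lemma~\ref{lem:R}, Proposition~\ref{prop:G}, and Proposition~\ref{prop:F}
respectively.

It remains to identify the essential image. By Propositions~\ref{prop:objects}
and~\ref{prop:G}, the objects of $\Sh_n(\Lambda_m,\kk)$ are, up to
quasi-isomorphism, the sheaves $FG(E)$ with $E_0=E_1=\kk^n$ and $\psi\phi_m$
invertible. Write $\alpha_j(e)=eA_j$. We have $\psi\phi_{-1}=0$ and
$\psi\phi_0=1$, so induction using \eqref{eq:phi} gives
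\[ \psi\phi_j(e)=(-1)^j\,e\,Q_j(A). \]
Thus $\psi\phi_m$ is invertible exactly when $Q_m(A)$ is. By
Lemma~\ref{lem:objects}, this happens exactly when $E=T(\rho)$ for an object
$\rho$ of $\Rep_n(\Lambda_m,\kk)$.

Hence $FGRT$ takes values in $\Sh_n(\Lambda_m,\kk)$, and on cohomology it is
fully faithful and essentially surjective. It is therefore an $A_\infty$
equivalence, and it induces an equivalence
$H^*\Rep_n(\Lambda_m,\kk)\simeq H^*\Sh_n(\Lambda_m,\kk)$.
\end{proof}

\end{document}
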